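# A short proof that internal 4-connectivity characterises 4-tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin and Kurkofka proved that every internally 4-connected graph has a unique 4-tangle, and that every 4-tangle in a graph is the lift of the 4-tangle of an internally 4-connected minor. We give a short inductive proof. We replace the small side of one separation by a clique, and show that either the tangle survives or it is the lift of the tangle of a cube. The only outside result used is Menger's theorem.

## 1. Introduction

Graphs are finite and simple. A *separator* of $G$ is a vertex set $S$ such that $G-S$ has at least two components. A graph $G$ is *internally 4-connected* if it is 3-connected, has at least five vertices, and every separator of size three is independent and leaves exactly two components, one of which is a single vertex. As in [5], this excludes $K_{3,3}$.

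**Theorem** (Carmesin and Kurkofka [5]).

1. *Every internally 4-connected graph has a unique 4-tangle.*
2. *For every 4-tangle $\tau$ in a graph $G$ there is an internally 4-connected minor of $G$ whose unique 4-tangle lifts to $\tau$.*

**Previous work.** Tangles and their lifts are due to Robertson and Seymour [9]. Grohe [7] related 4-tangles to the weaker property of quasi-4-connectivity, with some exceptional cases. For matroids, Brettell, Jowett, Oxley, Semple and Whittle [4] obtained weakly 4-connected minors. Brettell, Carmesin, Huynh, Kroeker, Lehner and Whittle [3] obtained internally 4-connected minors for 4-tangles of large breadth. The unrestricted matroid analogue of the Theorem is false [3, 6].

To my knowledge, the simplest existing proof of the full Theorem is the original one [5]. It first reduces to 3-connected graphs. It then builds a tree-decomposition from a maximal "claw-freeable" nested set of 3-separations, and proves that all its torsos are minors. Next it shows by submodularity and uncrossing that this decomposition distinguishes all 4-tangles. Finally it matches the tangles with torsos or cube minors.

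**What is new.** The contribution of this paper is the proof of part 2 in Section 3. It uses no tree-decompositions, nested sets, submodularity or uncrossing, and it never compares two tangles of $G$. Separators of all sizes up to three are handled in one induction. Two observations make this possible.

- If only one small side is removed, the tangle axiom itself shows that the orientation inherited by the smaller graph is compatible with $\tau$ (Step 2).
- If that orientation is not a tangle, the median of three vertices in a spanning tree exposes a cube (Step 3).

The decomposition theorem of [5], which is of independent interest, is neither used nor reproved.

**Borrowed ideas.** Lemma 1 is essentially an observation of Reed [8]. Lemma 2 shortens an edge count from [5], and the use of Menger's theorem in Step 1 is as in [5]. The special role of the cube is known from [2] and [5]. Induction by passing a tangle to a smaller minor is also used in [1] and [4].

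## 2. Definitions and the proof of part 1

Write $V=V(G)$. We identify components with their vertex sets. For $K\subseteq V$, let $N(K)$ be the set of neighbours of $K$ outside $K$, and let $N[K]=K\cup N(K)$. Vertex sets $A_1,\dots,A_n$ *cover* $G$ if $G[A_1]\cup\dots\cup G[A_n]=G$. In this paper, a *separation* is a pair $(A,B)$ of sets that cover $G$ and satisfy $|A\cap B|\le 3$.

A *4-tangle* is a set $\tau$ of separations that contains $(A,B)$ or $(B,A)$ for every separation $(A,B)$ and satisfies the following axiom. Here a set is called *small* if it is contained in $A$ for some $(A,B)\in\tau$.

> **(T)** No three small sets, not necessarily distinct, cover $G$.

Thus every separation has exactly one small side. Every set $S$ of at most three vertices is small, because $(V,S)\notin\tau$.

Let $H$ be a minor of $G$, with fixed branch sets. For $A\subseteq V$, let $\varphi(A)$ be the set of vertices of $H$ whose branch sets meet $A$. If $(A,B)$ is a separation of $G$, then $\varphi(A,B):=(\varphi(A),\varphi(B))$ is a separation of $H$. A 4-tangle $\sigma$ in $H$ *lifts* to a 4-tangle $\tau$ in $G$ if $\tau$ consists of the separations that $\varphi$ maps into $\sigma$. A tangle contains exactly one orientation of each separation, so this is equivalent to $\varphi(\tau)\subseteq\sigma$. In particular, lifting is transitive.

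**Lemma 1.** *Let $\tau$ be a 4-tangle in $G$ and let $(C,D)\in\tau$. Then $G[D\setminus C]$ has a component $K$ such that $V\setminus K$ is small and $|K|\ge2$.*

*Proof.* Put $Z=C\cap D$. Choose a minimal union $K$ of components of $G[D\setminus C]$ such that $V\setminus K$ is small; the set $D\setminus C$ is a candidate. If $|K|\le1$, then $V\setminus K$ and two sets of size at most three cover $G$, since $N(K)\subseteq Z$. So $|K|\ge 2$.

Suppose that $K$ splits into two nonempty unions of components $K_1,K_2$. By minimality, the small side of $(K_i\cup Z,\,V\setminus K_i)$ is $K_i\cup Z$. But $K_1\cup Z$, $K_2\cup Z$ and $V\setminus K$ cover $G$, contrary to (T). ∎

**Lemma 2.** *If $G$ is internally 4-connected, then the set $\theta_G$ of separations $(A,B)$ with $|A\setminus B|\le1$ is the unique 4-tangle in $G$.*

*Proof.* By internal 4-connectivity, $\theta_G$ contains an orientation of every separation. By Lemma 1, every 4-tangle includes $\theta_G$. It remains to check (T) for $\theta_G$.

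If $(A,B)\in\theta_G$, then $G[A]$ has at most three edges. Indeed, either $|A|\le3$, or $|A|=4$ and $A\cap B$ is a separator of size three, which is independent. So it suffices to show that $G$ has at least ten edges.

This is clear if all degrees are at least four. Otherwise let $v$ have degree three. Then $N(v)$ is a separator, so it is independent and meets at least nine edges. The graph $G-N[v]$ is connected. It has at least two vertices, since the vertices of $N(v)$ have degree at least three. So it contains a tenth edge. ∎

This proves part 1 of the Theorem.

The *cube* $Q$ is the bipartite graph with classes $\{s_0,\dots,s_3\}$ and $\{\ell_0,\dots,\ell_3\}$ and edges $s_i\ell_j$ for $i\ne j$. It is internally 4-connected. Deleting three vertices from one class leaves a single vertex and a $K_{1,3}$. Deleting at most two vertices from one class and at most one from the other leaves a connected graph: any two remaining vertices of the first class still have a common neighbour, and no vertex is isolated.

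## 3. Proof of part 2

We use induction on $|V|$. Throughout, "small" refers to the given 4-tangle $\tau$ in $G$. We have $|V|\ge5$, since otherwise three sets of size at most three cover $G$.

If $G$ is internally 4-connected, we are done by Lemma 2. Otherwise choose a smallest separator $S$ that violates the definition of internal 4-connectivity. Then $|S|\le3$, and if $|S|=3$ then $G$ is 3-connected. By Lemma 1 applied to $(S,V)$, the graph $G-S$ has a component $K$ such that
$$A:=V\setminus K$$
is small. Put $B:=K\cup S$, and let $H$ be obtained from $G[B]$ by making $S$ a clique. As $S$ is a separator, $A\setminus S\neq\emptyset$, so $H$ has fewer vertices than $G$. The vertices of $K$ have the same neighbours in $H$ as in $G$.

### Step 1. $H$ is a minor of $G$, with each vertex of $H$ in its own branch set.

If $|S|\le1$, then $H$ is a subgraph of $G$. If $|S|=2$, take a component of $G[A\setminus S]$. By the minimality of $S$ it is adjacent to both vertices of $S$, and we contract it onto one of them.

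Now let $|S|=3$. The vertices of $A\setminus S$ have degree at least three in $G[A]$, and we claim that $G[A]$ contains a cycle $O$. If $|A\setminus S|=1$, then $S$ spans an edge by the choice of $S$, and we get a triangle. If $|A\setminus S|\ge2$ and $G[A]$ were a forest, it would have at least four leaves, all in $S$, which is impossible.

By Menger's theorem, the 3-connected graph $G$ contains three disjoint $S$–$O$ paths, possibly trivial. They lie in $G[A]$. Contract them onto their ends in $S$, and contract each of the three resulting arcs of $O$ to an edge. This makes $S$ a triangle, as required.

Let $\varphi$ be the map given by these branch sets. Note that $D\cap B\subseteq\varphi(D)$ for every $D\subseteq V$.

### Step 2. Passing $\tau$ to $H$.

Sets that cover $G[B]$ cover $G$ together with $A$. Hence:

> **(a)** No two small sets cover $G[B]$.

Since $A\cap B=S$, we also have:

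> **(b)** If $(C,D)$ is a separation of $H$ with $S\subseteq C$, then $(C\cup A,D)$ is a separation of $G$.

Every separation of $H$ has a side that includes the clique $S$. So it has a small side by (b), and only one by (a). Let $\sigma$ be the set of separations $(C,D)$ of $H$ with $C$ small.

For $(C,D)\in\tau$, the sets $C\cap B$ and $\varphi(D)$ cover $G[B]$. So $\varphi(D)$ is not small, by (a). Therefore $\varphi(\tau)\subseteq\sigma$.

If $\sigma$ is a 4-tangle in $H$, it thus lifts to $\tau$, and the induction hypothesis for $H$ finishes the proof. So assume that there are $(C_i,D_i)\in\sigma$, for $i=1,2,3$, such that $C_1,C_2,C_3$ cover $H$.

### Step 3. Finding a cube.

No $C_i$ includes $S$. Otherwise $C_i\cup A$ would be small by (b), as $D_i$ is not small, and with the other two sets it would cover $G$. On the other hand, every clique of $H$ with at most two vertices lies in some $C_i$. Hence $|S|=3$, the graph $G$ is 3-connected, and we can write $S=\{s_1,s_2,s_3\}$ with $C_i\cap S=S-s_i$. As $s_i\in D_i\setminus C_i$ is adjacent in $H$ to the other two vertices of $S$, we obtain:

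> **(c)** $C_i\cap D_i$ consists of $S-s_i$ and at most one vertex of $K$.

Let $\{i,j,k\}=\{1,2,3\}$. There is a vertex $v_i\in K\cap D_j\cap D_k$. Otherwise every vertex of $K$ would lie, with all its neighbours, in $C_j$ or in $C_k$, and $A,C_j,C_k$ would cover $G$.

In a spanning tree of $G[K]$, the three paths joining $v_1,v_2,v_3$ in pairs have a common vertex $s_0$. The path from $v_j$ to $v_k$ has both ends in $D_i$, and by (c) it has at most one vertex in $C_i\cap D_i$. So it stays in $D_i$. Thus
$$s_0\in K\cap D_1\cap D_2\cap D_3.$$
Put $X:=\{s_0,s_1,s_2,s_3\}$.

Each component $L$ of $G[K]-s_0$ sends an edge to $s_0$, and this edge lies in some $C_i$. Then $C_i\cap D_i=X-s_i$ by (c). The connected set $L$ avoids this set and meets $C_i$, so $N[L]\subseteq C_i$. It follows that $A$ and those $C_i$ that contain $s_0$ cover $G$. By (T), all three $C_i$ contain $s_0$. Writing $C_0:=A$, we have shown:

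> **(d)** The sets $C_0,\dots,C_3$ are small, and $C_i\cap X=X-s_i$. Every component $L$ of $G-X$ satisfies $N[L]\subseteq C_i$ for some $i$.

Any three of these four sets cover $G[X]$, but no three cover $G$. So for each $i\in\{0,1,2,3\}$ there is a component $L_i$ of $G-X$ with $N[L_i]\subseteq C_i$. By 3-connectivity, $N(L_i)=X-s_i$. Hence the eight sets $\{s_i\}$ and $L_i$ are the branch sets of a cube minor $Q$ of $G$. Let $\psi$ be the corresponding map.

### Step 4. The 4-tangle of this cube lifts to $\tau$.

Let $(C,D)\in\tau$ and put $Z=C\cap D$. By Lemma 1 there is a component $W\subseteq D\setminus C$ of $G-Z$ such that $V\setminus W$ is small and $|W|\ge2$. It suffices to show that $W$ includes two branch sets of $Q$. For then $|\psi(D)\setminus\psi(C)|\ge2$, and so $\psi(C,D)\in\theta_Q$ by Lemma 2.

If $W$ avoided $X$, then by (d) the set $V\setminus W$ and one $C_i$ would cover $G$. So $W$ contains some $s_i$.

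Suppose that $W$ includes no branch set other than $\{s_i\}$. Then $W\cap X=\{s_i\}$. Each of the three sets $L_j$ with $j\ne i$ is adjacent to $s_i$ and is not included in $W$, so it meets $Z$. Thus $Z$ consists of one vertex from each of these three components of $G-X$.

As $|W|\ge2$, the graph $G[W]-s_i$ has a component $M$. It lies in a single component of $G-X$. So $N(M)$ consists of $s_i$ and at most one vertex of $Z$, and it separates $M$ from $X-s_i$. This contradicts the 3-connectivity of $G$.

Hence $\psi(\tau)\subseteq\theta_Q$. So the unique 4-tangle of the internally 4-connected minor $Q$ lifts to $\tau$. ∎

**Remark.** The case treated in Steps 3 and 4 does occur. Take $G=Q+s_1s_2$, which inherits a 4-tangle from $Q$, and take $S=\{s_1,s_2,s_3\}$. Then $H$ is covered by $N[\ell_1]$, $N[\ell_2]$ and $N[\ell_3]$. By Lemma 1 these sets would be small for every 4-tangle in $H$, so $H$ has none.
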